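\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fin}{\mu\lambda}
\newcommand{\Circ}{\mathsf{C}\mu\lambda}
\newcommand{\muPA}{\mu\mathsf{PA}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Set}{\mathsf{S}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\up}{{\uparrow}}
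\newcommand{\down}{{\downarrow}}
\newcommand{\pole}{\mathord{\bot\!\!\!\bot}}

\title{Nested data types are as strong as System F:\\ the computational expressivity of (circular) proofs\\ with fixed points of higher kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the functions computed by positive inductive types of higher kind. For each $k\geq1$ we consider a predicative type system $\Fin_k$ with least fixed points of type constructors of order at most $k$, together with a circular version $\Circ_k$. Order $1$ is the level of nested data types.

We show that both systems represent exactly the functions provably recursive in $(k+1)$-th order arithmetic. In particular, positive nested data types with Mendler iteration define the same functions as System $\mathsf F$, without any impredicative polymorphism. At order $0$, by a theorem of Curzi and Das, fixed points reach only $\Pi^1_2\text{-}\mathsf{CA}_0$.

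The lower bound comes from a proof of determinacy for Boolean combinations of $\Pi^0_{k+2}$ sets inside a predicative theory of order $k$ fixed points, combined with known reversals for determinacy. The upper bound comes from a totality model in which these fixed points are proper classes. This saves one order over the usual impredicative encoding.
\end{abstract}

\section{Introduction}

Inductive definitions can be made at every level of the type hierarchy. A type of lists or trees is the least fixed point of an operation on \emph{types}. A \emph{nested data type} \cite{BM98}, such as the bushes $B\,X=1+X\times B\,(B\,X)$, is the least fixed point of an operation on \emph{type constructors}. One may go on to constructors that take constructors as arguments, and so forth. We speak of fixed points of order $0,1,2,\dots$. They are familiar in functional programming and, read as propositions, they make up higher-order fixed point logic \cite{VV04}.

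The computational content of order $0$ is understood. Curzi and Das \cite{CD25} proved that simple types with positive fixed points represent just the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$, whether recursion is given by iteration rules or by circular proofs. This is a small part of System $\mathsf F$, which corresponds to all of second-order arithmetic. At order $k\geq 1$ the standard encodings of iteration \cite{AMU05} quantify impredicatively over constructors of order $k$, and so give $(k+2)$-th order arithmetic as an upper bound. To our knowledge the published literature has no lower bound beyond that of order $0$. It is thus unclear how much of impredicative polymorphism can be recovered from inductive definitions.

\begin{question}\label{q:main}
Which functions are represented by (circular) proofs with fixed points of order $k$?
\end{question}

We answer this for every $k\geq1$. Write $\Z_{k+1}$ for $(k+1)$-th order arithmetic with full comprehension and induction. The systems $\Fin_k$ and $\Circ_k$ are defined in Sections~\ref{sec:fin} and~\ref{sec:circ}. As in \cite{CD25}, fixed points must be positive but need not be strictly positive.

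\begin{theorem}\label{thm:main}
Let $k\geq1$. The following are equivalent for $f:\mathbb N\to\mathbb N$:
\begin{enumerate}
\item $f$ is representable in $\Fin_k$;
\item $f$ is representable in $\Circ_k$;
\item $f$ is provably recursive in $\Z_{k+1}$.
\end{enumerate}
For $k=1$ this remains true when recursion in $\Fin_1$ is restricted to Mendler iteration.
\end{theorem}

Girard \cite{Gir72} identified the functions of $\mathsf F$ and $\mathsf F_\omega$ with the provably recursive functions of $\Z_2$ and of $\bigcup_k\Z_k$, respectively. Hence:

\begin{corollary}
$\Fin_1$ represents the same functions as $\mathsf F$, and $\bigcup_k\Fin_k$ the same functions as $\mathsf F_\omega$. The hierarchy of orders is strict.
\end{corollary}

\subsection{Outline and contribution}

The proof is the cycle of inclusions in Figure~\ref{fig:tour}. Step (1) unfolds recursion into cycles (Proposition~\ref{prop:sim}).

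Step (2) is the upper bound (Theorem~\ref{thm:upper}). In $\Z_{k+1}$ a constructor of order $k$ denotes a proper class, so the Knaster--Tarski construction is unavailable. We show that every constructor consults only \emph{set many} points of its class parameters, and that this property survives nested fixed points (Lemma~\ref{lem:acc}).

Step (3) is a black box from the reverse mathematics of determinacy (Theorem~\ref{thm:reversal}). It is due to Montalb\'an and Shore for $k=1$, and to Aguilera and Kouptchinsky for $k\geq2$.

Step (4) is the core of the lower bound (Theorem~\ref{thm:det}). We write down a fixed point of order $k$ that solves games for Boolean combinations of $\Pi^0_{k+2}$ sets, spending one order on each Turing jump of the play. We then extract winning strategies from it in a theory $\muPA_k$ that has no impredicative comprehension. Step (5) is a realisability interpretation (Theorem~\ref{thm:real}).

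\begin{figure}[t]
\[
\begin{array}{ccccc}
\muPA_k&\xleftarrow{\ (4)\ }&\ACA+\{\Det_{k,n}\}_{n}&\xleftarrow{\ (3)\ }&\Z_{k+1}\\[4pt]
{\scriptstyle(5)}\Big\downarrow&&&&\Big\uparrow{\scriptstyle(2)}\\[4pt]
\Fin_k&&\xrightarrow{\qquad\qquad(1)\qquad\qquad}&&\Circ_k
\end{array}
\]
\caption{Inclusions between classes of representable or provably recursive functions.}
\label{fig:tour}
\end{figure}

\subsection{Related work}

The shape of Figure~\ref{fig:tour}, with a formalised totality model on one side and realisability on the other, follows \cite{CD25}. There the lower bound rests on M\"ollerfeld's theorem on the $\mu$-calculus over arithmetic \cite{Mol02}, of which Corollary~\ref{cor:arith} is an analogue at order $k$. The link between order $0$ and Boolean combinations of $\Sigma^0_2$ sets is due to Bradfield \cite{Bra03} and to Heinatsch and M\"ollerfeld \cite{HM10}. Our recursion rule is that of type-based termination \cite{BFGPU04,Abe04}, which extends Mendler's \cite{Men91}. Our circular proofs use ordinal variables, as in \cite{SD03,Enq25}; for a thread-based system at higher order see \cite{KTK21}.

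Several ingredients are adapted from elsewhere. Lemma~\ref{lem:acc} builds on Aczel's least and greatest fixed points of set-continuous class operators \cite{Acz88}. Lemma~\ref{lem:support} is a form of stage comparison \cite{Mos74}, and our strategies follow the signature method \cite{SE89}. Lemma~\ref{lem:resolve} is a finite-level case of the representation of Borel sets by true stages \cite{DS07,DGHT24}. Passing return conditions as arguments recalls Walukiewicz's solution of pushdown games \cite{Wal01} and Martin's unravelling \cite{Mar85}. The determinacy statements themselves are known to be provable in $\Z_{k+1}$ \cite{MS12,AK24}. What we need is that predicative reasoning about fixed points already proves them.

\subsection{Notation}

We fix $k\geq1$ throughout. When a variable $X$ is clear from context, $t[s]$ is the result of substituting $s$ for $X$ in $t$. The letters $\sigma,\tau$ denote types, except in Section~\ref{sec:det}, where they denote positions in a game. A function is \emph{provably recursive} in a theory if the theory proves $\forall x\exists y\,\varphi(x,y)$ for some $\Sigma^0_1$ definition $\varphi$ of its graph.

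\section{Types with fixed points of higher kind: system $\Fin_k$}\label{sec:fin}

\emph{Kinds} are given by $\kappa::=*\mid\kappa\to\kappa$. The \emph{order} of $*$ is $0$, and that of $\kappa\to\kappa'$ is $\max(\mathrm{ord}\,\kappa+1,\mathrm{ord}\,\kappa')$. An occurrence of a variable in an expression is \emph{positive} or \emph{negative} according as it lies to the left of an even or odd number of arrows. A variable is positive (negative) in an expression if all its free occurrences are.

\begin{definition}[Constructors and types]
\emph{Constructors} are the well-kinded expressions
\[
s,t\ ::=\ X\mid N\mid s\to t\mid \lambda X.t\mid t\,s\mid \mu X.t
\]
all of whose subexpressions have kinds of order at most $k$. Here $N$ has kind $*$, the arrow acts on kind $*$, and $\mu X.t$ has the common kind of $X$ and $t$. Both $\lambda X.t$ and $\mu X.t$ require $X$ to be positive in $t$. \emph{Types} are given by
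\[
\sigma,\tau\ ::=\ t\mid\sigma\to\tau\mid\forall X\sigma,
\]
where $t$ has kind $*$ and $X$ has order less than $k$. We work up to $\beta$-conversion of constructors.
\end{definition}

Thus constructors are covariant and contain no quantifiers. Quantifiers will be instantiated only by constructors, so the polymorphism is predicative. It is there to state the types of functions on nested data. We omit sums and products for economy: the lower bound does not need them, and the model of Section~\ref{sec:tot} would treat them just as it treats arrows.

\emph{Terms} are untyped $\lambda$-terms with constants $0,\mathsf s,\mathsf R,\fix$. \emph{Conversion} is generated by $\beta$ and
\[
\mathsf R\,u\,v\,0=u,\qquad \mathsf R\,u\,v\,(\mathsf s\,w)=v\,w\,(\mathsf R\,u\,v\,w),\qquad \fix\,u=\lambda x.\,u\,(\fix\,u)\,x .
\]
These rules are orthogonal, so distinct numerals $\num n=\mathsf s^n0$ are not convertible.

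\begin{definition}[System $\Fin_k$]
Judgements $\Gamma\vdash u:\sigma$ are derived by the following rules.
\begin{itemize}
\item The usual Curry-style rules for variables, $\to$ and $\forall$, where $\forall$ is instantiated by constructors.
\item $0:N$, $\ \mathsf s:N\to N$, and $\mathsf R:\sigma\to(N\to\sigma\to\sigma)\to N\to\sigma$.
\item Folding and unfolding: each of $\Gamma\vdash u:(\mu X.t)\,\vec s$ and $\Gamma\vdash u:t[\mu X.t]\,\vec s$ may be inferred from the other.
\item Recursion: if $\sigma=\forall\vec Y(X\vec Y\to\tau)$, where $X$ is positive in $\tau$ and not free in $\Gamma$, then
\[
\frac{\Gamma\vdash u:\sigma\to\sigma[t]}{\Gamma\vdash\fix\,u:\sigma[\mu X.t]}\ \mathsf{rec}.
\]
\end{itemize}
The instances of $\mathsf{rec}$ in which $X$ is not free in $\tau$ are called \emph{Mendler iteration}. A term $u$ \emph{represents} $f$ if $\vdash u:N\to N$ is derivable and $u\,\num m=\num{f(m)}$ for all $m$.
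\end{definition}

\section{A circular version of $\Fin_k$}\label{sec:circ}

We now replace $\mathsf{rec}$ by infinite descent. Add \emph{size variables} $a,b,\dots$, and for $M=\mu X.t$ add a constructor $M^a$ of the same kind, to be read as the $a$-th approximant of $M$. A variable free in $M^a$ counts as neither positive nor negative there, so it cannot be bound by $\lambda$ or $\mu$. Judgements take the form $\Theta;\Gamma\vdash u:\sigma$, where $\Theta$ is a finite set of constraints $b<a$. They may not contain free constructor variables of order $k$.

We keep all rules except $\mathsf{rec}$, with $\Theta$ passed along unchanged, and add:
\[
\frac{\Theta;\Gamma,x:M^a\,\vec s\vdash u:\sigma}{\Theta;\Gamma,x:M\,\vec s\vdash u:\sigma}\ \mathsf{apx}
\qquad
\frac{\Theta,b<a;\Gamma,x:t[M^b]\,\vec s\vdash u:\sigma}{\Theta;\Gamma,x:M^a\,\vec s\vdash u:\sigma}\ \mathsf{desc}
\]
\[
\frac{\Theta;\Gamma\vdash u:\tau[M^a]}{\Theta;\Gamma\vdash u:\tau[M]}\ \mathsf{grow}
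\qquad
\frac{\Theta;\Gamma\vdash u:\tau[t[M^b]]}{\Theta;\Gamma\vdash u:\tau[M^a]}\ \mathsf{grow}'
\qquad
\frac{\Theta;\Gamma\vdash u:\sigma}{\Theta';\Gamma'\vdash u':\sigma\theta}\ \mathsf{inst}
\]
The variable $a$ is fresh in $\mathsf{apx}$, and $b$ is fresh in $\mathsf{desc}$. In both $\mathsf{grow}$ rules $X$ is positive in $\tau$, and in $\mathsf{grow}'$ the constraint $b<a$ belongs to $\Theta$. In $\mathsf{inst}$ the substitution $\theta$ maps size variables to size variables and constructor variables to constructors, $\Theta'\supseteq\Theta\theta$, $\Gamma'\supseteq\Gamma\theta$, and $u'$ is convertible to $u$.

\begin{definition}[System $\Circ_k$]
A \emph{trace} follows size variables up a branch. It passes from $a$ in a conclusion to $a$ in a premiss, except at $\mathsf{inst}$, where it passes from $\theta(a)$ to $a$. At a judgement with a constraint $b<a$ it may also step from $a$ to $b$, and then it \emph{progresses}.

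A \emph{circular derivation} is a possibly infinite tree of these rules, with finitely many distinct subtrees, such that every infinite branch has a tail carrying a trace that progresses infinitely often. Representability in $\Circ_k$ is defined as before.
\end{definition}

\begin{proposition}[Simulation]\label{prop:sim}
Every function representable in $\Fin_k$ is representable in $\Circ_k$.
\end{proposition}

\begin{proof}
We show, by induction on a derivation of $\Gamma\vdash u:\sigma$, that every substitution instance of this judgement without free variables of order $k$ has a circular derivation. Only $\mathsf{rec}$ needs attention. Put $M=\mu X.t$, and let $J(a)$ be the judgement $\Gamma\vdash\fix\,u:\sigma[M^a]$. By conversion and introduction rules, $J(a)$ follows from
\[
\Gamma,x:M^a\vec Y\vdash u\,(\fix\,u)\,x:\tau[M^a].
\]
By $\mathsf{desc}$ and $\mathsf{grow}'$ this follows from
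\[
b<a;\ \Gamma,x:t[M^b]\vec Y\vdash u\,(\fix\,u)\,x:\tau[t[M^b]].
\]
This in turn follows from $u:\sigma[M^b]\to\sigma[t[M^b]]$, given by the inductive hypothesis, and from $J(b)$, an instance of $J(a)$. An infinite branch either enters the derivation given by the inductive hypothesis, or stays on the new cycle, where the trace $a,b,a,b,\dots$ progresses. Finally $\fix\,u=\lambda x.\,\fix\,u\,x$, so $\mathsf{apx}$, $\mathsf{grow}$ and $J(a)$ yield $\fix\,u:\sigma[M]$.
\end{proof}

\section{Totality of circular proofs}\label{sec:tot}

Let $\Set_k$ be $\mathsf{ZF}$ without Power Set, formulated with Collection, together with $V=L$ and `$\mathcal P^{k-1}(\omega)$ exists'. Its definable well-order lets us make dependent choices from classes. We use the following standard fact, obtained by coding sets as well-founded trees and passing to $L$; see \cite[Chapter VII]{Sim09} for $k=1$, and \cite{Zbi71,McL12}.

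\begin{proposition}\label{prop:cons}
Every arithmetical theorem of $\Set_k$ is provable in $\Z_{k+1}$.
\end{proposition}

\subsection{A type structure of classes}

Work in $\Set_k$, and let $\Lambda$ be the set of terms modulo conversion. A \emph{point} of the kind $\kappa_1\to\dots\to\kappa_m\to*$ is a tuple $(A_1,\dots,A_m,u)$, where $u\in\Lambda$ and $A_i$ is a value of kind $\kappa_i$. Points are ordered by inclusion in the $A_i$ and equality in $u$. A \emph{value} is an upward closed class of points. We write $\up a$ and $\down a$ for the upward and downward closures of a set $a$ of points.

By induction on kinds, the points of a kind of order $j<k$ inject into $\mathcal P^j(\omega)$. So they form a set, and so does each value. At order $k$, values may be proper classes. We treat a free variable of order $k$ as a new predicate symbol, allowed in all axiom schemes, for which any formula defining a value may be substituted.

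\begin{definition}[Type structure]
Given values for the free variables and ordinals for the size variables, we define the class $\sem t$ by a formula, by recursion on $t$ outside the theory. A variable denotes its value, and
\begin{align*}
\sem N&=\{\num n:n\in\omega\}, & \sem{s\to t}&=\{u:\forall v\in\sem s\ \ uv\in\sem t\},\\
\sem{t\,s}&=\{p:(\sem s,p)\in\sem t\}, & \sem{\lambda X.t}&=\{(A,p):p\in t[A]\},
\end{align*}
where $t[A]$ is $\sem t$ with $X$ given the value $A$. For $M=\mu X.t$, an \emph{$\alpha$-certificate} is a sequence $(a_\beta)_{\beta<\alpha}$ of \emph{sets} of points such that
\[
a_\beta\subseteq t\Big[\up\bigcup_{\gamma<\beta}a_\gamma\Big]\qquad\text{for all }\beta<\alpha .
\]
Let $M_\alpha$ be the union of the classes $\up a_\beta$, over all $\alpha$-certificates and all $\beta<\alpha$. Put $\sem M=\bigcup_\alpha M_\alpha$, and $\sem{M^a}=M_\alpha$ when $a$ denotes $\alpha$. On types, $\to$ is interpreted as above and $\forall X$ as the intersection over all values of $X$.
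\end{definition}

The clause for application makes sense because an argument has order less than $k$, and so denotes a set. The interpretation commutes with substitution, by a routine induction.

\subsection{Accessibility}

For a value $F$ and a set $a$ of points, put
\[
F_a=\up(a\cap F),\qquad F^a=\text{the complement of }\down(a\setminus F).
\]
These are values with $F_a\subseteq F\subseteq F^a$, and they move towards $F$ as $a$ grows. If $F$ is the value of a variable that is positive or negative in $t$, we say that $a$ \emph{decides} $p$ for $t$ when
\[
p\in t[F_a]\iff p\in t[F^a].
\]

\begin{lemma}[Accessibility]\label{lem:acc}
For each constructor $t$, the theory $\Set_k$ proves:
\begin{enumerate}
\item $\sem t$ is a value, monotone in positive variables and antitone in negative ones.
\item For any variable that is positive or negative in $t$, every point is decided for $t$ by some set.
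\item If $t$ is $M=\mu X.s$, then $M_\alpha=\bigcup_{\beta<\alpha}s[M_\beta]$ and $\sem M=s[\sem M]$. Moreover $\sem M\subseteq H$ for every value $H$ with $s[H]\subseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$, outside the theory. Item 1 is immediate from the clauses; for $\mu$, a certificate remains one when a positive parameter grows or a negative one shrinks. By item 1, if $a$ decides $p$ then both approximations agree with $t[F]$ at $p$, and every superset of $a$ decides $p$. So Collection strengthens item 2: every \emph{set} of points is decided by a single set.

\emph{Item 3.} An initial segment of a certificate is a certificate, so $M_\alpha\subseteq\bigcup_{\beta<\alpha}s[M_\beta]$. Conversely let $p\in s[M_\beta]$ with $\beta<\alpha$. By item 2 for $s$ there is a set $a\subseteq M_\beta$ with $p\in s[\up a]$. Collect $\beta$-certificates for the members of $a$ and take their union stage by stage. By monotonicity this is a $\beta$-certificate. Continuing it with $\{p\}$, and then with empty sets, shows that $p\in M_\alpha$.

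Likewise, if $p\in s[\sem M]$ then $p\in s[\up a]$ for a set $a\subseteq\sem M$. By Collection $a\subseteq M_\beta$ for some $\beta$, so $p\in M_{\beta+1}$. The remaining inclusions follow from the equation for $M_\alpha$ by monotonicity and induction on $\alpha$.

\emph{Item 2.} Write $F$ for the variable and for its value. If $F$ is not free in $t$ there is nothing to prove, and if $t$ is $F$ then $\{p\}$ decides $p$. For $s\to s'$, decide all points of $s$ and of $s'$. For $s\,s'$, decide all points of $s'$, which form a set, and decide the point $(\sem{s'},p)$ for $s$. For $\lambda Y.s$ and a point $(A,p)$, decide $p$ for $s$ with $Y$ given the value $A$.

There remains $t=\mu X.s$. We assume that $F$ is positive; otherwise exchange $F_a$ and $F^a$. Write $s[F,H]$ to display the values of $F$ and $X$.

Suppose $p\in t[F]$, with certificate $(a_\beta)_{\beta<\alpha}$. By Collection there is a set $a$ which, for every $\beta$, decides all points of $a_\beta$ for $s$ when $X$ has the value $\up\bigcup_{\gamma<\beta}a_\gamma$. The same sequence is then a certificate for $F_a$. So $p\in t[F_a]$, and $a$ decides $p$.

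Suppose $p\notin t[F]$. For a set $b$ let $H_b$ be the complement of $\down b$. Since $t[F]=s[F,t[F]]$, item 2 for $s$ and $X$ shows that every set $b$ disjoint from $t[F]$ extends to a set $b'$, also disjoint from $t[F]$, with $b\cap s[F,H_{b'}]=\emptyset$. Iterate this $\omega$ times starting from $\{p\}$, and let $b$ be the union. Then $b\cap s[F,H_b]=\emptyset$. Choose $a$ deciding all points of $b$ for $s$ when $X$ has the value $H_b$. Then $s[F^a,H_b]$ is upward closed and misses $b$, so it is contained in $H_b$. By item 3 we get $t[F^a]\subseteq H_b$. Hence $p\notin t[F^a]$, and $a$ decides $p$.
\end{proof}

The logical complexity of this argument grows with the nesting of $\mu$. This is harmless, since any one derivation mentions finitely many types.

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Every function representable in $\Circ_k$ is provably recursive in $\Z_{k+1}$.
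\end{theorem}

\begin{proof}
Fix a circular derivation of $\vdash u:N\to N$. A \emph{valuation} for one of its judgements assigns ordinals, values and terms to the size, constructor and term variables. It is a set, as no free variable has order $k$. It \emph{refutes} $\Theta;\Gamma\vdash v:\sigma$ if it satisfies $\Theta$ and $\Gamma$ and the resulting instance of $v$ is not in $\sem\sigma$. There are finitely many judgements, so refutation is expressed by a single formula.

If a valuation refutes the conclusion of a rule, then some valuation refutes a premiss and gives corresponding size variables the same ordinals. This is immediate for $\to$, $\forall$, $0$ and $\mathsf s$, and the axiom for $\mathsf R$ cannot be refuted, by induction on $\omega$. For $\mathsf{inst}$, compose the valuation with $\theta$. For folding, unfolding, $\mathsf{apx}$ and $\mathsf{desc}$, use Lemma~\ref{lem:acc}(3). For the two $\mathsf{grow}$ rules, use also monotonicity.

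So a refutation of the root yields, by dependent choice, an infinite branch of refuting valuations. The trace condition is a true inclusion between two fixed $\omega$-regular languages, and hence is provable in $\Set_k$ (cf.\ \cite{Das20}). A progressing trace along the branch gives an infinite descending sequence of ordinals, a contradiction.

Thus $\Set_k$ proves $\forall m\exists n\ u\,\num m=\num n$. Conversion is $\Sigma^0_1$, and Proposition~\ref{prop:cons} applies.
\end{proof}

\section{Arithmetic with fixed points of higher kind}\label{sec:arith}

\subsection{The theory $\muPA_k$}

We extend kinds by $\iota\to\kappa$, of the same order as $\kappa$, where $\iota$ is the sort of numbers. Number terms $e$ are built from symbols for the primitive recursive functions.

\emph{Predicates} are formed like constructors, with the same conditions on order and positivity. The constant $N$ is replaced by equations $e=e'$, and we add $\forall x\,t$ at kind $*$, abstraction $\lambda x.t$ and application $t\,e$. \emph{Formulas} are generated from predicates of kind $*$ by $\to$, $\forall x$, and $\forall X$ for $X$ of order less than $k$. We put $\bot:=(0=1)$ and define the other connectives classically.

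In this section and the next, a \emph{point} $p$ of a kind is a full list of arguments for it, and we write $p\in t$ for $t\,p$. We can quantify over points, since their entries have order less than $k$. A \emph{class} is a formula with parameters.

\begin{definition}[Theory]
$\muPA_k$ is classical natural deduction with equality, in which $\forall X$ is instantiated only by predicates. Its axioms are $\mathsf sx\neq0$, the defining equations of the function symbols, induction for all formulas, and $(\mu X.t)\,p\leftrightarrow t[\mu X.t]\,p$. It also has the rule
\[
\frac{\Gamma,\theta\vdash\theta[t]}{\Gamma\vdash\theta[\mu X.t]}\ \mathsf{ind}
\qquad\text{for }\theta=\forall p\,(X\,p\to\varphi),
\]
where $X$ is positive in $\varphi$ and not free in $\Gamma$.
\end{definition}

Reading sets as predicates of kind $\iota\to*$, the theory contains $\ACA$. We reason in $\muPA_k$ until the end of Section~\ref{sec:det}.

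\subsection{Monotonicity and duality}

No axiom says that variables of higher kind are monotone, so we single out those that are. By recursion on kinds, define:
\begin{itemize}
\item a point is \emph{good} if its predicate entries are good;
\item $p\sqsubseteq q$ if $p$ and $q$ are good, have the same numerical entries, and each predicate entry of $p$ is $\subseteq$ the corresponding entry of $q$;
\item $X\subseteq Y$ if every good point in $X$ is in $Y$;
\item $X$ is \emph{good} if $p\in X$ and $p\sqsubseteq q$ imply $q\in X$.
\end{itemize}
Every predicate of order $0$ is good.

\begin{lemma}\label{lem:good}
Assume that all free predicate variables are good.
\begin{enumerate}
\item Each predicate $t$ is good. If $X\subseteq X'$ then $t\subseteq t[X']$ when $X$ is positive in $t$, and $t[X']\subseteq t$ when $X$ is negative in $t$.
\item Let $H(a)$ be a family of good predicates, indexed by a class $E$ of points. Suppose that any good point lying in $t[H(a)]$ for all $a\in E$ also lies in $H(a)$ for all $a\in E$. Then $\mu X.t\subseteq H(a)$ for all $a\in E$.
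\end{enumerate}
\end{lemma}

\begin{proof}
For a formula $\chi$ not containing $Y$, the statement `$Y$ is good and its good points satisfy $\chi$' can be written
\[
\theta_\chi:=\forall p\,\big(Y p\to\forall q\,(p\sqsubseteq q\to Yq\wedge\chi(q))\big).
\]
So $\mathsf{ind}$ applies to it.

We prove item 1 by induction on $t$. The cases of variables, connectives, abstraction and application follow directly from the definitions. For $\mu Y.s$, the rule $\mathsf{ind}$ with trivial $\chi$ gives goodness, since $s$ is good whenever $Y$ is. Now let $X$ be positive, let $X\subseteq X'$, and let $H=\mu Y.s[X']$, which is good by what we have just shown. If $Y$ is good and $Y\subseteq H$, the inductive hypothesis gives $s[X,Y]\subseteq s[X',H]\subseteq H$. So $\mathsf{ind}$ with $\chi(q):=Hq$ gives $\mu Y.s\subseteq H$. The negative case is symmetric.

For item 2, take $\chi(q):=\forall a\in E\ (q\in H(a))$. The premiss of $\mathsf{ind}$ follows from item 1 and the hypothesis.
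\end{proof}

This is the only place where we use $\mathsf{ind}$. Item 2 for a one-element family says that $\mu X.t$ is the least good pre-fixed point.

\begin{convention}
From now on all predicates and points are good, and $X=Y$ means $X\subseteq Y\subseteq X$. By Lemma~\ref{lem:good}(1), applied separately to positive and negative occurrences, all predicates respect this equality. Intersections and definitions by cases are formed pointwise.
\end{convention}

The \emph{dual} of $X$ is $X^d:=\lambda p.\,\neg X(p^d)$, where $p^d$ is $p$ with its predicate entries dualised. The abstraction is legal because the entries of $p$ occur under two negations. By induction on kinds, $X^{dd}=X$ and dualising reverses inclusions. We put $\nu X.t:=(\mu X.\,t[X^d]^d)^d$, which is a fixed point of $t$. If $t'[X^d]=t[X]^d$ for all $X$, then
\begin{equation}\label{eq:dual}
(\mu X.t)^d=\nu X.t'\qquad\text{and}\qquad(\nu X.t)^d=\mu X.t' .
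\end{equation}

\subsection{Recursion and stage comparison}

The next lemma allows recursion on numbers with no positivity requirement. Write $M{\restriction}x$ for $\lambda y\lambda p.\,(y<x\wedge M\,y\,p)$.

\begin{lemma}[Recursion]\label{lem:rec}
For any predicate $u[M,x]$ of kind $\kappa$, with $M$ of kind $\iota\to\kappa$, there is a predicate $M$ such that $M\,x=u[M{\restriction}x,x]$ for all $x$.
\end{lemma}

\begin{proof}
Separating occurrences by polarity, write $u[M{\restriction}x,x]$ as $v[M,M,x]$. Here $v[P,Q,x]$ is positive in $P$, negative in $Q$, and depends only on $P{\restriction}x$ and $Q{\restriction}x$. Put
\[
M^+=\mu P.\lambda x.\,v\big[P,\ \mu Q.\lambda y.\,v[Q,P,y],\ x\big],\qquad M^-=\mu Q.\lambda y.\,v[Q,M^+,y].
\]
Then $M^+x=v[M^+,M^-,x]$ and $M^-x=v[M^-,M^+,x]$. By induction on $x$ we have $M^+x=M^-x$, so $M^+$ is as required.
\end{proof}

The theory has no ordinals. In their place we use a predicate $S(p)$, which plays the role of the set of points entering a least fixed point before $p$. The entries of $p$ are parameters of $S(p)$ and need not occur positively.

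\begin{lemma}[Supports]\label{lem:support}
Let $W=\mu X.t$. There is a predicate $S(p)$ such that:
\begin{enumerate}
\item $S(p)\subseteq W$, and if $p\in W$ then $p\in t[S(p)]$.
\item If $E$ is a class of points such that $S(p)$ meets $E$ for every $p\in E$, then $E$ is disjoint from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Psi[X]:=t[X\cap W]$. Then $\Psi[W]=W$, so $W':=\mu X.\Psi\subseteq W$. Hence $t[W']=\Psi[W']=W'$, and so $W'=W$.

For a variable $R$ taking two points as arguments, let
\[
T[R]:=\lambda q\lambda r.\ \neg\,\Psi[R(r^d)](q^d).
\]
This is a legal predicate in which $R$ is negative. Put $\hat B:=\mu R.\,T[T[R]]$, and let $B(q):=\hat B(q^d)$ and $C(q):=T[\hat B](q^d)$. Then, for all points $q,r$,
\begin{equation}\label{eq:BC}
r\in C(q)\iff q\notin\Psi[B(r)],\qquad r\in B(q)\iff q\notin\Psi[C(r)].
\end{equation}

\emph{Claim: if $C(p)$ meets $E$ for every $p\in E$, then $E$ is disjoint from $W$.}

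Let $E^*$ be the class of last terms of finite sequences $p_0,\dots,p_m$ with $p_0\in E$ and $p_{l+1}\notin B(p_l)$ for all $l<m$. Such a sequence is coded by giving each predicate entry an extra numerical argument, so $E^*$ is defined by a formula. If $p\in E^*$, then every point outside $B(p)$ is in $E^*$.

First, $C(p)$ meets $E^*$ for every $p\in E^*$. We use induction on $m$, the case $m=0$ being the hypothesis. Suppose that $p'\in C(p)\cap E^*$ and $r\notin B(p)$. By \eqref{eq:BC}, $p$ lies in $\Psi[C(r)]$ but not in $\Psi[B(p')]$. So some point of $C(r)$ lies outside $B(p')$, and this point is in $E^*$.

Second, $W\subseteq B(p)$ for every $p\in E^*$. We use Lemma~\ref{lem:good}(2) for $\Psi$. Suppose that $q\in\Psi[B(r)]$ for all $r\in E^*$. By \eqref{eq:BC}, $C(q)$ misses $E^*$. Given $p\in E^*$, take $p'\in C(p)\cap E^*$. Then $C(q)\subseteq B(p')$ and $p\notin\Psi[B(p')]$. So $p\notin\Psi[C(q)]$, which says that $q\in B(p)$.

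Finally let $p\in E$, and take $p'\in C(p)\cap E$. Then $p\notin\Psi[B(p')]$, whereas $\Psi[B(p')]\supseteq\Psi[W]=W$. This proves the claim.

Put $S(p):=B(p)\cap W$. If $p\in W$, the claim for $E=\{p\}$ gives $p\notin C(p)$, that is, $p\in\Psi[B(p)]=t[S(p)]$. The proof of the claim used only \eqref{eq:BC}, which is symmetric in $B$ and $C$. So the claim also holds with $B$ in place of $C$, and this gives item 2.
\end{proof}

\section{Determinacy from fixed points}\label{sec:det}

We consider games in which players I and II alternately choose natural numbers. \emph{Positions} are finite sequences, coded so that proper initial segments have smaller codes. The empty position is $\emptyset$.

For a standard number $n$, let $\Det_{k,n}$ be the following statement. Let $A_1\supseteq\dots\supseteq A_n$ be $\Pi^0_{k+2}$ sets of plays, with set parameters, and let each of $0,\dots,n$ be declared \emph{favourable} to exactly one player. Award a play $x$ to the player to whom the number $|\{i:x\in A_i\}|$ is favourable. Then one of the players has a winning strategy. This includes determinacy for the $n$-th level of the difference hierarchy over $\Sigma^0_{k+2}$.

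\begin{theorem}\label{thm:det}
$\muPA_k$ proves $\Det_{k,n}$, for every $n$.
\end{theorem}

The rest of this section proves the theorem.

\subsection{Resolving the payoff}

A \emph{parent function} $\pi$ maps each nonempty position to a proper initial segment of it. The \emph{$\pi$-stack} of $\tau$ is the list $\emptyset,\dots,\pi\pi\tau,\pi\tau,\tau$, with entries numbered from $0$. A \emph{$\pi$-branch} is an infinite sequence $b$ with $b(0)=\emptyset$ and $\pi\,b(r+1)=b(r)$ for all $r$.

\begin{lemma}[$\ACA$]\label{lem:resolve}
There are parent functions $\pi_0,\dots,\pi_k$ and a colouring $c$ of positions by $0,\dots,n$ such that:
\begin{enumerate}
\item $\pi_0$ deletes the last move, and $\pi_{j+1}\tau$ lies on the $\pi_{j+1}$-stack of $\pi_j\tau$.
\item For every play $x$ there is a $\pi_k$-branch $b$ of initial segments of $x$ with
\[
\limsup_r c(b(r))=|\{i:x\in A_i\}|.
\]
\end{enumerate}
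\end{lemma}

\begin{proof}
Let $\pi$ be a parent function and $\theta(e,b)$ a $\Sigma^0_1$ formula about $\pi$-branches. By the normal form theorem there are sets $U_e$ of positions, closed under passing from $\pi\tau$ to $\tau$, such that $\theta(e,b)$ holds exactly when $b$ meets $U_e$.

Define a parent function $\pi'$ by recursion. Let $\sigma_0,\dots,\sigma_h$ be the $\pi'$-stack of $\pi\tau$. Put $\pi'\tau:=\sigma_e$ for the least $e<h$ such that $\tau\in U_e$ and $\sigma_{e+1}\notin U_e$. If there is no such $e$, put $\pi'\tau:=\sigma_h$.

Follow the $\pi'$-stacks along a $\pi$-branch $b$. Once entries $0,\dots,e$ have settled, entry $e+1$ is present from the next step onwards. It then changes at most once, from a position outside $U_e$ to one inside. By induction all entries settle, and their limits form a $\pi'$-branch $b'$ whose terms are terms of $b$. Moreover
\[
b\text{ meets }U_e\iff b'(e+1)\in U_e .
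\]
Indeed, if $b$ meets $U_e$ and the settled entry is outside $U_e$, then any sufficiently late term of $b$ would displace that entry.

It follows that finitely many $\Pi^0_{m+1}$ conditions on $b$, with $m\geq1$, become $\Pi^0_m$ conditions on $b'$ with the new parameter $(U_e)_e$. It suffices to let $\theta$ enumerate their innermost one-quantifier subformulas, negated if they are universal. Starting from $\pi_0$, whose branches are the plays, do this $k$ times. This gives $\pi_1,\dots,\pi_k$ satisfying item 1.

Now $x\in A_i$ is a $\Pi^0_2$ condition on the resulting $\pi_k$-branch $b$. Write it as `$b$ meets $U^i_e$ for all $e$', with each $U^i_e$ closed under passing from $\pi_k\tau$ to $\tau$. Let $g_i(\tau)$ be the largest $m$, bounded by the length of the $\pi_k$-stack of $\tau$, such that $\tau\in U^i_e$ for all $e<m$. Along $b$ the function $g_i$ never decreases, and it increases infinitely often exactly when $x\in A_i$. Let $c(\tau)$ be the largest $i$ with $g_i(\tau)>g_i(\pi_k\tau)$, or $0$ if there is none. As the $A_i$ are decreasing, item 2 follows.
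\end{proof}

\subsection{The winning formula}

Define kinds $\kappa_j:=\iota\to\kappa_{j-1}\to\dots\to\kappa_0\to*$, so that $\kappa_0=\iota\to*$ and $\kappa_j$ has order $j$. A point of $\kappa_j$ is a position followed by $j$ predicates.

Fix a player $P$. Let $\eta$ be $\mu$ if $P$ is I, and $\nu$ if $P$ is II. For $j\leq k$ and $H$ of kind $\kappa_j$ we define a predicate $\Step_j[H]$ of kind $\kappa_j$, positive in $H$:
\begin{align*}
\Step_0[H]\,\sigma&:=\begin{cases}\exists a\ H(\sigma^\frown a)&\text{if $P$ moves at $\sigma$,}\\ \forall a\ H(\sigma^\frown a)&\text{otherwise,}\end{cases}\\
D_j[\sigma,H,X]&:=\eta Y.\,\lambda\rho.\ \big(\text{if }\pi_{j+1}\rho=\sigma\text{ then }H\,\rho\,Y\text{ else }X\,\rho\big),\\
\Step_{j+1}[H]\,\sigma\,X&:=\Step_j\big[D_j[\sigma,H,X]\big]\,\sigma .
\end{align*}
In the last two lines $H$ has kind $\kappa_{j+1}$, while $X$ and $Y$ have kind $\kappa_j$. Think of $D_j$ as a handler installed at $\sigma$. It passes the $\pi_{j+1}$-children of $\sigma$ to $H$, together with itself. It passes all other positions to the previous handler $X$.

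Take variables $Z_0,\dots,Z_n$ of kind $\kappa_k$, and put
\[
W_{-1}:=\Step_k[\lambda\rho.\,Z_{c(\rho)}\,\rho],\qquad
W_i:=\begin{cases}\nu Z_i.W_{i-1}&\text{if $i$ is favourable to $P$,}\\ \mu Z_i.W_{i-1}&\text{otherwise.}\end{cases}
\]
The free variables of $W_i$ among the $Z$'s are $Z_{>i}:=(Z_{i+1},\dots,Z_n)$.

By \eqref{eq:dual} and induction on $j$, we have $\Step_j^{\mathrm{II}}[H^d]=\Step_j^{\mathrm I}[H]^d$. Applying \eqref{eq:dual} again, $W_n^{\mathrm{II}}=(W_n^{\mathrm I})^d$. So for any point $p$ with position $\emptyset$, either $p\in W^{\mathrm I}_n$ or $p^d\in W^{\mathrm{II}}_n$. We may therefore fix $P$ and a point
\[
p^\emptyset=(\emptyset,X^\emptyset_{k-1},\dots,X^\emptyset_0)\in W_n .
\]
We shall show that $P$ has a winning strategy.

\subsection{Extracting a strategy}

If $i$ is unfavourable to $P$, let $S_i(Z_{>i};p)$ be the support given by Lemma~\ref{lem:support} for $W_i$. If $i$ is favourable, let $S_i(Z_{>i};p):=W_i$. In both cases
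\begin{equation}\label{eq:S}
S_i(Z_{>i};p)\subseteq W_i[Z_{>i}],\qquad
p\in W_i[Z_{>i}]\ \Longrightarrow\ p\in W_{i-1}[S_i(Z_{>i};p),Z_{>i}].
\end{equation}

We attach predicates to every position $\tau$ by the following clauses:
\begin{align*}
X_j^\tau&=H_j^{\pi_{j+1}\tau}&&(j<k,\ \tau\neq\emptyset),\\
p^\tau&=(\tau,X^\tau_{k-1},\dots,X^\tau_0),\\
Z_i^\tau&=\begin{cases}Z_i^{\pi_k\tau}&\text{if }\tau\neq\emptyset\text{ and }i>c(\tau),\\ S_i(Z^\tau_{>i};p^\tau)&\text{otherwise}\end{cases}&&(i=n,\dots,0),\\
H_k^\tau&=\lambda\rho.\,Z^\tau_{c(\rho)}\,\rho,\\
H_j^\tau&=D_j[\tau,H^\tau_{j+1},X_j^\tau]&&(j=k-1,\dots,0).
\end{align*}
Each clause refers only to earlier positions or to items already defined at $\tau$. After padding with dummy arguments, the finitely many predicates at $\tau$ form one predicate of kind $\iota\to\kappa_k$. So the family exists by Lemma~\ref{lem:rec}. By \eqref{eq:S} and induction on $\tau$,
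\begin{equation}\label{eq:inv}
Z_i^\tau\subseteq W_i[Z^\tau_{>i}].
\end{equation}

\begin{lemma}\label{lem:unwind}
If $\tau\neq\emptyset$ and $\tau\in H_0^{\pi_0\tau}$, then $p^\tau\in Z^{\pi_k\tau}_{c(\tau)}$.
\end{lemma}

\begin{proof}
We show for $j=0,\dots,k$ that
\[
(\tau,X^\tau_{j-1},\dots,X_0^\tau)\in H_j^{\pi_j\tau}.
\]
The case $j=0$ is the hypothesis, and the case $j=k$ is the conclusion. Assume the statement for some $j<k$. By Lemma~\ref{lem:resolve}(1) there are $\sigma_0=\pi_j\tau,\ \dots,\ \sigma_m=\pi_{j+1}\tau$ with $\sigma_{l+1}=\pi_{j+1}\sigma_l$. For $l<m$ we have $\pi_{j+1}\tau\neq\sigma_l$, so the fixed point equation for $D_j$ gives
\[
H_j^{\sigma_l}\,\tau=X_j^{\sigma_l}\,\tau=H_j^{\sigma_{l+1}}\,\tau .
\]
At $\sigma_m$ the same equation gives
\[
H_j^{\sigma_m}\,\tau=H_{j+1}^{\sigma_m}\,\tau\,H_j^{\sigma_m}=H_{j+1}^{\pi_{j+1}\tau}\,\tau\,X_j^\tau .
\]
By induction on $l$, the statement for $j+1$ follows.
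\end{proof}

\begin{lemma}\label{lem:safe}
If $\tau=\emptyset$ or $p^\tau\in Z^{\pi_k\tau}_{c(\tau)}$, then $\Step_0[H_0^\tau]\,\tau$ holds.
\end{lemma}

\begin{proof}
Let $i=n$ if $\tau=\emptyset$, and $i=c(\tau)$ otherwise. Then $p^\tau\in W_i[Z^\tau_{>i}]$. In the first case this is the choice of $p^\emptyset$. In the second it follows from \eqref{eq:inv}, since $Z^\tau_{>i}=Z_{>i}^{\pi_k\tau}$.

Applying \eqref{eq:S} for $i,i-1,\dots,0$ in turn gives $p^\tau\in\Step_k[H_k^\tau]$. Finally $\Step_{j+1}[H^\tau_{j+1}]\,\tau\,X_j^\tau=\Step_j[H_j^\tau]\,\tau$ for each $j<k$, by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
At a position $\sigma$, let $P$ play the least $a$ with $\sigma^\frown a\in H_0^\sigma$, or $0$ if there is none. This strategy is defined by a predicate, so it is a set.

Let $x$ be a play that follows it. By induction along $x$, using Lemmas~\ref{lem:safe} and~\ref{lem:unwind} alternately, every nonempty initial segment $\tau$ of $x$ satisfies
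\begin{equation}\label{eq:play}
p^\tau\in Z^{\pi_k\tau}_{c(\tau)} .
\end{equation}
Let $b$ be the branch given by Lemma~\ref{lem:resolve}(2), and suppose that $i:=\limsup_r c(b(r))$ is unfavourable to $P$. Choose $r_0\geq1$ such that $c(b(r))\leq i$ for all $r\geq r_0$. For these $r$ the tuple $Z^{b(r)}_{>i}$ has a constant value $\vec Z$. Put
\[
E:=\{p^{b(r)}:r\geq r_0,\ c(b(r))=i\}.
\]
Let $r_0\leq r<r'$ be consecutive indices of colour $i$. Then $Z_i^{b(r'-1)}=Z_i^{b(r)}=S_i(\vec Z;p^{b(r)})$. So \eqref{eq:play} and \eqref{eq:S} give
\[
p^{b(r')}\in S_i(\vec Z;p^{b(r)})\subseteq W_i[\vec Z].
\]
Thus $S_i(\vec Z;p)$ meets $E$ for every $p\in E$, and $E$ meets $W_i[\vec Z]$. This contradicts Lemma~\ref{lem:support}(2). Hence $P$ wins $x$.
\end{proof}

\section{Realisability with fixed points of higher kind}\label{sec:real}

\subsection{From determinacy to higher-order arithmetic}

We quote the following result. It is \cite{MS14} for $k=1$ and \cite[Theorem 1.4]{AK24} for $k\geq 2$; the set-theoretic formulation for $k=1$ is recorded in \cite[Theorem 1.5]{AK24}.

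\begin{theorem}[Montalb\'an--Shore; Aguilera--Kouptchinsky]\label{thm:reversal}
Let $n\geq2$. Over $\mathsf{RCA}_0$, determinacy for the $n$-th level of the difference hierarchy over $\Sigma^0_{k+2}$ implies that there is a $\beta$-model of
\[
\mathsf{KP}+\text{`$\mathcal P^{k-1}(\omega)$ exists'}+\Delta_n\text{-Separation}+\Sigma_n\text{-Collection}.
\]
\end{theorem}

\begin{corollary}\label{cor:arith}
$\muPA_k$ and $\Z_{k+1}$ prove the same arithmetical sentences.
\end{corollary}

\begin{proof}
A proof in $\Z_{k+1}$ uses finitely many instances of comprehension, so it can be carried out in the displayed set theory for some $n$. By Theorems~\ref{thm:det} and~\ref{thm:reversal}, $\muPA_k$ proves that this theory has an $\omega$-model. An arithmetical sentence that holds in such a model is true.

Conversely, interpret $\muPA_k$ in $\Set_k$ as in Section~\ref{sec:tot}, with $\Lambda$ replaced by a singleton and with numbers allowed as entries of points. The one new case of Lemma~\ref{lem:acc} is $\forall x$, where we decide all instances by Collection. The rule $\mathsf{ind}$ holds by induction on the stages $M_\alpha$, since its formula $\theta$ is preserved under unions. Now apply Proposition~\ref{prop:cons}.
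\end{proof}

\subsection{Realising types and realisers}

We combine a call-by-value negative translation with Friedman's trick \cite{Fri78}. Write
\[
T\sigma:=(\sigma\to N)\to N,\qquad \ret\,u:=\lambda c.\,c\,u,\qquad \bind\,u\,v:=\lambda c.\,u\,(\lambda y.\,v\,y\,c).
\]
The \emph{realising type} $|\varphi|$ of a formula is given by
\[
|e=e'|=N,\qquad|\varphi\to\psi|=|\varphi|\to T|\psi|,\qquad|\forall x\varphi|=N\to T|\varphi|,\qquad|\forall X\varphi|=\forall X\,T|\varphi|.
\]
The translation erases $\iota$ from kinds, erases $\lambda x$ and application to number terms, and commutes with the other ways of forming predicates. It preserves order, polarity and substitution, and it sends predicates to constructors.

The semantics is defined in ordinary set theory. Fix a set $\pole\subseteq\Lambda$. For $A,B\subseteq\Lambda$ let $A\Rightarrow B:=\{u:\forall v\in A\ uv\in B\}$ and $TA:=(A\Rightarrow\pole)\Rightarrow\pole$. Values are as in Section~\ref{sec:tot}, with numbers allowed as entries of points. Abstraction and application are interpreted as there, and $\mu$ is the least fixed point. The sets of \emph{realisers} are given by
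\begin{align*}
\|e=e'\|&=\Lambda\text{ if the equation is true, and $\emptyset$ otherwise},&
\|\varphi\to\psi\|&=\|\varphi\|\Rightarrow T\|\psi\|,\\
\|\forall x\varphi\|&=\{u:\forall n\ \ u\,\num n\in T\|\varphi[n]\|\},&
\|\forall X\varphi\|&=\textstyle\bigcap_AT\|\varphi[A]\|.
\end{align*}

\begin{theorem}[Soundness]\label{thm:real}
Suppose that $\muPA_k$ derives $\varphi$ from $\vec\psi$, with free number variables among $\vec x$. Then there is a term $u$ such that
\[
\vec x:N,\ \vec y:|\vec\psi|\ \vdash\ u:T|\varphi|
\]
in $\Fin_k$, with the following property. For every $\pole$, every valuation sending $\vec x$ to $\vec n$, and all $\vec v\in\|\vec\psi\|$, we have $u[\vec{\num n},\vec v]\in T\|\varphi\|$.
\end{theorem}

\begin{proof}
We use induction on the derivation. Except for $\mathsf{ind}$, the typing and the semantic condition are checked by the same calculation.

A hypothesis is realised by $\ret\,y$. The introduction rules for $\to$, $\forall x$ and $\forall X$ turn $u$ into $\ret(\lambda y.u)$, $\ret(\lambda x.u)$ and $\ret\,u$. The elimination rules give $\bind\,u\,(\lambda h.\,\bind\,v\,h)$, $\bind\,u\,(\lambda h.\,h\,\bar e)$ and $\bind\,u\,(\lambda h.h)$, where $\bar e$ computes the number term $e$ using $\mathsf R$. Superfluous number variables are replaced by $0$.

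Valid equations are realised by $\ret\,0$. The axiom $\mathsf sx\neq0$ and both directions of the fixed point axiom are realised by $\ret(\lambda y.\,\ret\,y)$; the latter are typed by folding and unfolding. Substitution of equals is realised by $\ret(\lambda z.\,\ret(\lambda y.\,\ret\,y))$. Since $T\|\bot\|=\Lambda\Rightarrow\pole$, the axiom $\neg\neg\varphi\to\varphi$ is realised by
\[
\ret\big(\lambda h\lambda c.\ h\,(\lambda y\lambda c'.\,c\,y)\,(\lambda z.0)\big).
\]
For numerical induction, if $y$ realises the base case and $h$ the step, then the conclusion is realised by
\[
\mathsf R\,(\ret\,y)\,\big(\lambda m\lambda r.\ \bind\,(h\,m)\,(\lambda h'.\,\bind\,r\,h')\big).
\]

Now consider $\mathsf{ind}$, with $\theta=\forall p\,(X\,p\to\varphi)$. Let $\vec Y$ be the predicate entries of $p$, and put
\[
\sigma:=\forall\vec Y\,(X\vec Y\to N\to\dots\to N\to T|\varphi|),
\]
with one $N$ for each numerical entry of $p$. For a value $A$, let $\Sigma(A)$ consist of the terms $w$ such that $w\,v\,\vec{\num n}\in T\|\varphi[A,p]\|$ whenever $(p,v)\in A$ and $\vec n$ are the numerical entries of $p$.

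There are closed terms $f:T|\theta|\to\sigma$ and $g:\sigma\to|\theta|$ which, for every $A$, map $T\|\theta[A]\|$ into $\Sigma(A)$ and $\Sigma(A)$ into $\|\theta[A]\|$. The term $f$ supplies the arguments in the order expected by $\theta$, with one $\bind$ for each layer of $T$. The term $g$ abstracts them, with one $\ret$ for each layer.

Let $u$ realise the premiss, with $y$ standing for the hypothesis $\theta$, and put $U:=\lambda w.\,f\,((\lambda y.u)\,(g\,w))$. Then $U:\sigma\to\sigma[|t|]$, and $U$ maps $\Sigma(A)$ into $\Sigma(t[A])$ for every $A$. As $X$ is positive in $T|\varphi|$, the rule $\mathsf{rec}$ gives $\fix\,U:\sigma[\mu X.|t|]$.

Let $M_\alpha=\bigcup_{\beta<\alpha}t[M_\beta]$ be the stages of the fixed point. We show that $\fix\,U\in\Sigma(M_\alpha)$ by induction on $\alpha$. If $(p,v)\in t[M_\beta]$ with $\beta<\alpha$, then
\[
\fix\,U\,v\,\vec{\num n}=U\,(\fix\,U)\,v\,\vec{\num n}\in T\|\varphi[t[M_\beta],p]\|\subseteq T\|\varphi[M_\alpha,p]\|,
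\]
by the inductive hypothesis and positivity. So $\ret(g\,(\fix\,U))$ realises the conclusion.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sim} and Theorem~\ref{thm:upper} give $(1)\Rightarrow(2)\Rightarrow(3)$.

Assume (3). There are primitive recursive $e$ and $o$ such that $\Z_{k+1}$ proves $\forall x\exists z\ e(x,z)=0$, and $e(m,n)=0$ implies $o(n)=f(m)$. By Corollary~\ref{cor:arith}, $\muPA_k$ proves $\neg\forall z\,\neg\,(e(x,z)=0)$. Let $u[x]$ be the term given by Theorem~\ref{thm:real}, and put
\[
v:=\lambda z.\,\ret(\lambda y\lambda c.\,z),\qquad w:=\lambda x.\ u[x]\,\big(\lambda h.\,h\,v\,(\lambda z.0)\big).
\]
Then $\vdash w:N\to N$. Given $m$, take $\pole:=\{\num n:e(m,n)=0\}$. For this choice $v$ realises $\forall z\,\neg\,(e(m,z)=0)$, and so $w\,\num m\in\pole$. Hence $\lambda x.\,\bar o\,(w\,x)$ represents $f$, which proves (1).

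Finally let $k=1$. If $X$ is not free in $\varphi$, then $\mathsf{ind}$ is realised by Mendler iteration. So it suffices to prove Lemma~\ref{lem:good} using only such instances. All points are now good, since their entries have order $0$. For arbitrary predicates write
\[
X\leq Y\quad\text{for}\quad\forall p\,\big(X\,p\to\forall q\,(p\sqsubseteq q\to Y\,q)\big).
\]
Then $X$ is good exactly when $X\leq X$, and for good $Y$ the relations $X\leq Y$ and $X\subseteq Y$ coincide.

Rename the free variables of $t$ so that each has a single polarity, and let $t'$ be a copy of $t$ with primed variables. We claim that $t\leq t'$, provided that $X\leq X'$ for the positive variables and $X'\leq X$ for the negative ones. No goodness is assumed here. The proof is by induction on $t$, and only $\mu Y.s$ is not immediate. There we apply $\mathsf{ind}$ to the formula $Y\leq\mu Y.s'$. This is of the restricted form, and the inductive hypothesis supplies the premiss.

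Item 1 of Lemma~\ref{lem:good} follows from the claim. For item 2, apply $\mathsf{ind}$ to `$X\leq H(a)$ for all $a\in E$', again of the restricted form. Under this assumption the claim gives $t\leq t[H(a)]$ for all $a\in E$, and the hypothesis of item 2 then supplies the premiss.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} answers Question~\ref{q:main} at every order $k\geq1$. Together with \cite{CD25} it gives the following picture for positive fixed points.
\[
\begin{array}{c|c|c|c|c}
\text{order of fixed points}&0&1&k\geq 1&\text{all finite orders}\\\hline
\text{provably recursive functions of}&\Pi^1_2\text{-}\mathsf{CA}_0&\Z_2&\Z_{k+1}&\bigcup_k\Z_k
\end{array}
\]
As far as functions on natural numbers are concerned, the impredicativity of System $\mathsf F$ can be traded entirely for nested inductive definitions.

Several questions remain. Our route from $\mathsf F$ to $\Fin_1$ passes through determinacy and models of set theory, and a direct translation of programs would be of real interest. For $k\geq2$ we used positive occurrences of $X$ in the result type of $\mathsf{rec}$, solely to prove Lemma~\ref{lem:good}, and we have not shown that Mendler iteration suffices there. Finally, the negative translation makes essential use of non-strict positivity. Our lower bound therefore says nothing about strictly positive types, whose strength is raised as a question in \cite{CD25}.

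\end{document}
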